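\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\L}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Dc}{\mathcal D^{s}_{pq}(L)}
\newcommand{\rate}{\mathfrak r}
\newcommand{\jhat}{{\widehat\jmath}}
\newcommand{\fhat}{\widehat f}
\newcommand{\ftilde}{\widetilde f}
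\newcommand{\ii}{\mathrm i}
\newcommand{\KL}{\mathrm{KL}}

\title[Private adaptation without logarithmic loss]{Local differential privacy: Exact rates and adaptation without logarithmic loss over Besov ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the estimation of a density in a Besov ellipsoid under $\L^r$-risk from locally $\alpha$-differentially private data. The known adaptive procedures lose a power of $\log n$, and non-interactive mechanisms cannot avoid such a loss. We show that sequential interaction removes it. A single procedure attains the minimax rate up to a constant in the dense zone, in the sparse zone, and on the critical line between them, where we also determine the exact logarithmic factor. Upper and lower bounds match uniformly in $\alpha\in(0,\infty)$, with effective sample size $n(e^\alpha-1)^2e^{-\alpha}$. For $\alpha\le1$ they cover all ellipsoids that are compactly embedded in $\L^r$. For $\alpha\le 1$ we also determine how much interaction is needed: two rounds in the dense zone, and $\log^*(n\alpha^2)+O(1)$ rounds in the sparse zone.
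\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Problem statement}
Each of $n$ data holders observes one of the independent random variables $X_1,\dots,X_n$ with common density $f$, and publishes only a randomised view $Z_i$ of it. Butucea, Dubois, Kroll and Saumard \cite{BDKS} constructed views from which $f$ can be estimated, without knowledge of its Besov regularity, at the minimax rate times a power of $\log n$. They asked whether this loss can be circumvented, and how. In this paper we answer both questions within their privacy model.

\subsection*{Local differential private estimation}
A \emph{sequentially interactive} mechanism $Q$ draws $Z_i$ from a Markov kernel $Q_i(\cdot\mid X_i,Z_1,\dots,Z_{i-1})$. It is \emph{locally $\alpha$-differentially private} if
\[
Q_i(E\mid x,z_1,\dots,z_{i-1})\le e^\alpha\, Q_i(E\mid x',z_1,\dots,z_{i-1})
\]
for all $i,E,x,x',z_1,\dots,z_{i-1}$. We write $\mathcal Q_\alpha$ for the set of these mechanisms. Every data holder reports once. A mechanism has \emph{$R$ rounds} if the data holders are divided in advance into $R$ consecutive batches, and each kernel depends on the past only through the views of earlier batches. Mechanisms with one round are \emph{non-interactive}. We put
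\[
a=(e^\alpha-1)^2e^{-\alpha},\qquad N=na,\qquad \nu=n\wedge N .
\]
Thus $N\asymp n\alpha^2$ for $\alpha\le1$, and $N\asymp ne^\alpha$ for $\alpha>1$.

\subsection*{Minimax framework over Besov ellipsoids}
Fix an integer $d\ge3$ larger than all smoothness indices under consideration. For $s>0$ and $1\le p,q\le\infty$, the norm of the Besov space $\mathcal B^s_{pq}$ on $\R$ is
\[
\|f\|_{spq}=\|f\|_p+\big\|\big(2^{js}\omega_d(f,2^{-j})_p\big)_{j\ge0}\big\|_{\ell_q},
\]
where $\omega_d$ is the modulus of smoothness of order $d$. It is equivalent to the wavelet norm used in \cite{BDKS}. Let $\Dc$ be the set of probability densities supported in $[0,1]$ with $\|f\|_{spq}\le L$. For $1\le r<\infty$ we study
\[
\mathcal R^*_{n,\alpha}=\inf_{Q\in\mathcal Q_\alpha,\ \ftilde}\ \sup_{f\in\Dc}\E_{f,Q}\|\ftilde-f\|_r^r .
\]

\begin{assumption}\label{ass}
The class $\Dc$ contains a density of norm less than $L$. Moreover, either $\alpha\le1$ and $s>(1/p-1/r)_+$, or $\alpha>1$ and $s>1/p$.
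\end{assumption}

\subsection*{Related work}
The rates without privacy and their elbow between a dense and a sparse zone are classical \cite{DJKP}. Under local privacy, rates for Sobolev classes were found in \cite{DJW}. The article \cite{BDKS} shows that privacy creates a second elbow at $p=r/(s+1)$. Its Theorem~5.1 gives a non-interactive adaptive procedure for $s>1/p$ that is optimal up to a factor $(\log n)^C$ when $\alpha$ is bounded. For growing $\alpha$ the gap is wider, since the upper bound involves $n\alpha^2$ and the lower bound $n(e^\alpha-1)^2$. Nearly optimal adaptive rates under communication constraints are obtained in \cite{ACST}.

The sharpest result on private adaptation that we know of is due to Cai, Chakraborty and Vuursteen \cite{CCV}. For $r=2$, $p\ge2$ and one-shot protocols, they prove that the adaptive rate is $(n\alpha^2/\log n)^{-2s/(2s+2)}$, so that a logarithmic loss is unavoidable. They also state that their adaptive rate for pointwise estimation persists under sequential interaction. We shall see that the rate for the integrated risk does not. Recent work treats adaptive confidence sets under non-interactive privacy \cite{KR} and exact logarithmic factors for weak losses \cite{LCH}. Interaction is known to improve rates in testing \cite{BB} and in the estimation of quadratic functionals \cite{BRS}.

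Several of our tools adapt known ideas. The factor $a$ appears in the estimation of discrete distributions \cite{YB} and in the contraction inequalities of \cite{AZ}. Our basic mechanism combines geometric noise \cite{GRS} with the halved signal of optimised unary encoding \cite{WBLJ}. Estimating non-smooth functionals through unbiased estimators of trigonometric functions goes back to \cite{LNS}, and is used in \cite{Jin} to count non-zero normal means. Our screening step is related to distilled sensing \cite{HCN}, and $\log^*$ many rounds arise in a similar way in best arm identification \cite{AAAK}.

\subsection*{Main results}
Put $n_1=n$ and $n_2=N$. For $\delta\in\{1,2\}$ define
\[
\rate_\delta=\begin{cases}
n_\delta^{-\frac{rs}{2s+\delta}},&\text{if }p>\frac{\delta r}{2s+\delta},\\[1mm]
\big(\frac{\log n_\delta}{n_\delta}\big)^{\frac{rs}{2s+\delta}}(\log n_\delta)^{(1-p/q)_+},&\text{if }p=\frac{\delta r}{2s+\delta},\\[1mm]
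\big(\frac{\log n_\delta}{n_\delta}\big)^{\frac{r(s-1/p+1/r)}{2(s-1/p)+\delta}},&\text{if }p<\frac{\delta r}{2s+\delta},
\end{cases}
\qquad
\rate^*=\begin{cases}\rate_2,&\text{if }\alpha\le1,\\ \rate_1\vee\rate_2,&\text{if }\alpha>1.\end{cases}
\]
The three cases for $\delta=2$ are the \emph{dense zone}, the \emph{critical line} and the \emph{sparse zone}. Under Assumption~\ref{ass} we prove that
\[
\mathcal R^*_{n,\alpha}\asymp\rate^*,
\]
and that this rate is attained by a procedure that does not depend on $s$, $p$, $q$ or $r$, apart from a priori bounds. Section~\ref{sec:lower} contains the lower bound, together with lower bounds for mechanisms with few rounds. Section~\ref{sec:mech} introduces the basic privacy mechanism. In Section~\ref{sec:two} we attain $\rate^*$ adaptively in the dense zone with two rounds. The main theorem, in Section~\ref{sec:main}, covers all zones with at most $\log^*\nu+1$ rounds.

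\subsection*{Notational conventions}
We write $A\lesssim B$ if $A\le CB$ whenever $\nu\ge\nu_0$, where $C$ and $\nu_0$ depend on the fixed parameters but not on $n$, $\alpha$ or $f$. We write $A\asymp B$ if also $B\lesssim A$. Throughout, $\nu$ is assumed to be large. The symbol $|\cdot|$ denotes the maximum norm of a vector, the measure of a subset of $\R$, or the cardinality of a finite set. For a random vector, $\|\xi\|_{(r)}=(\E|\xi|^r)^{1/r}$. The $k$-fold iterated logarithm is $\log^{(k)}$, and $\log^*x=\min\{k:\log^{(k)}x\le1\}$.

\section{Lower bounds}\label{sec:lower}

The first bound holds for known regularity and unrestricted interaction. Compared with \cite{BDKS}, it has the correct dependence on $\alpha$, gains a logarithmic factor on the critical line, and allows $s<1/p$ in the sparse zone.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass}, $\mathcal R^*_{n,\alpha}\gtrsim\rate^*$.
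\end{theorem}

The second bound concerns adaptation with a limited number of rounds. For $r=2$ and $p\ge2$, a bound as in part (i) is proved in \cite{CCV}.

\begin{theorem}\label{thm:rounds}
Let $\alpha\le1$ and $0<s_1<s_2$, and let $\mathcal D^{s_2}_{pq}(L)$ contain a density of norm less than $L$. Consider any $Q\in\mathcal Q_\alpha$ with $R$ rounds and any estimator $\ftilde$, and put $\mathcal R(s)=\sup_{f\in\Dc}\E_{f,Q}\|\ftilde-f\|_r^r$.
\begin{enumerate}
\item[(i)] If $R=1$, then
\[
\sup_{s_1\le s\le s_2}\mathcal R(s)\Big(\frac N{\log N}\Big)^{\frac{rs}{2s+2}}\gtrsim1 .
\]
\item[(ii)] If $s_1>1/p$ and $\log^{(R)}N\ge8$, then, with constants independent of $R$,
\[
\sup_{s_1\le s\le s_2}\mathcal R(s)\Big(\frac N{\log N\cdot\log^{(R)}N}\Big)^{\frac{r(s-1/p+1/r)}{2(s-1/p)+2}}\gtrsim1 .
\]
\end{enumerate}
\end{theorem}

By (i), adaptation without loss in the dense zone needs two rounds. By (ii), adaptation without loss over an interval of values $s>1/p$ in the sparse zone needs $\log^*N-O(1)$ rounds. Both theorems are proved in Appendix~\ref{app:lower}.

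\section{Privacy mechanisms}\label{sec:mech}

We use piecewise polynomial wavelets \cite{Alp}, whose supports are nested or disjoint. Let $\Ic_j$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-j}$; we call $j$ their \emph{level}. Let $P_j$ be the orthogonal projection of $\L^2[0,1]$ onto the functions that are polynomials of degree less than $d$ on each $I\in\Ic_j$. Let $\phi=(\phi_1,\dots,\phi_d)$ and $\psi=(\psi_1,\dots,\psi_d)$ be orthonormal bases of the ranges of $P_0$ and $P_1-P_0$, extended by zero. For $I=[k2^{-j},(k+1)2^{-j})$ put $\psi_I=\psi(2^j\cdot-k)$ and $\beta_I=|I|^{-1}\int f\psi_I\in\R^d$. Then
\[
P_Jf=\Big\langle \int f\phi,\phi\Big\rangle+\sum_{j<J}\sum_{I\in\Ic_j}\langle\beta_I,\psi_I\rangle .
\]

If $\alpha\le1$, set $M=0$ and $J=\lceil d\log_2\nu\rceil$. If $\alpha>1$, let $M\ge1$ be a known bound for $\|f\|_\infty$, and let $J$ be the largest integer with $J^42^J\le n$. In both cases $J\asymp\log\nu$. Define
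\[
v_j=a^{-1}+M2^{-j},\qquad \sigma_j=2^j\sqrt{v_j/n}.
\]
The ratio $\sigma_{j+1}/\sigma_j$ lies in $[\sqrt2,2]$, and it equals $2$ if $\alpha\le1$. Let $B=B(d)$ be a common bound for $|\phi|$, $|\psi|$ and the functions of Lemma~\ref{lem:holes} below.

\subsubsection*{Queries}
A \emph{query} consists of a \emph{share} $w\in[J^{-3},1]$ and a family of functions $g_I\colon[0,1]\to[-B,B]^d$, indexed by dyadic intervals of level less than $J$. Each $g_I$ vanishes outside $I$, and at each point at most one of them is non-zero. For $\lambda=(I,l,\pm)$ with $1\le l\le d$, put $g_\lambda=(g_{I,l})_\pm/(2dB)$, so that $\sum_\lambda g_\lambda\le1/2$.

The query is put to $2m$ new data holders, where $m=\lceil wn\rceil$. A holder of the value $x$ draws a vector $\xi$, which is the $\lambda$-th unit vector with probability $g_\lambda(x)$ and zero with the remaining probability. The released view is
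\begin{equation}\label{eq:mech}
Z=\xi+W,
\end{equation}
where the $W_\lambda$ are independent with $\P(W_\lambda=k)\propto e^{-\alpha|k|}$ for $k\in\Z$.

\begin{proposition}
The mechanism \eqref{eq:mech} is locally $\alpha$-differentially private.
\end{proposition}

\begin{proof}
A shift by a unit vector changes the probability mass function of $W$ by a factor in $[e^{-\alpha},e^\alpha]$. Since $\P(\xi=0\mid x)\ge1/2$, the ratio $\P(Z=z\mid x)/\P(W=z)$ lies between $(1+e^{-\alpha})/2$ and $(1+e^\alpha)/2$. The quotient of these two bounds is $e^\alpha$.
\end{proof}

\subsubsection*{Answers}
The statistician draws a Poisson variable $\Pi$ with mean $m$. If $\Pi>2m$, the whole procedure stops and returns $\fhat=0$. Otherwise, let $S$ be the sum of the first $\Pi$ views and of $2m-\Pi$ simulated copies of $W$. The \emph{answer} to the query is the family of vectors $Y_I$ with coordinates
\[
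Y_{I,l}=\frac{2dB}{m|I|}\,(S_{(I,l,+)}-S_{(I,l,-)}).
\]
The statistician's randomness can be appended to $Z_1$. This affects neither privacy nor the number of rounds.

Our procedures use $O(J)$ queries. Stopping therefore contributes at most a constant times $J\exp(-nJ^{-3}/3)\|f\|_r^r$ to the risk, which is negligible compared with $\rate^*$. We may thus analyse the version that never stops, in which $S=\sum_{i\le\Pi}\xi_i+\sum_{i\le2m}W_i$ is computed from additional fictitious observations if $\Pi>2m$.

In this version, given the past, \emph{the $S_\lambda$ are independent}. Each is the sum of a Poisson variable with mean $\theta_\lambda=m\int g_\lambda f$ and of $2m$ noise variables. Summing two geometric series gives, for complex $z$ with $e^{-\alpha}<|z|<e^\alpha$,
\begin{equation}\label{eq:gen}
\E z^{S_\lambda}=e^{\theta_\lambda(z-1)}G(z)^{2m},\qquad G(z)=\Big(1-\frac{(z-1)^2}{az}\Big)^{-1}.
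\end{equation}
If $I$ has level $j<J$, then
\begin{equation}\label{eq:basic}
\theta_\lambda\le mv_j\qquad\text{and}\qquad mv_j(1\wedge a)\ge J .
\end{equation}
For $\alpha\le1$ this follows from $a\le2$ and $m\ge nJ^{-3}\ge2J$. For $\alpha>1$ it follows from $f\le M$ and $mv_j\ge nJ^{-3}2^{-J}$.

\begin{lemma}\label{lem:tail}
Let $I\in\Ic_j$ and $\mu_I=|I|^{-1}\int g_If$. There is a constant $K=K(d)$ such that, conditionally on the past,
\[
\P\big(|Y_I-\mu_I|\ge\tau K\sigma_j\sqrt{x/w}\big)\le e^{-4d\tau x}\qquad\text{for all }\tau\ge1,\ 1\le x\le J.
\]
\end{lemma}

\begin{proof}
For $|u|\le\frac12\sqrt{1\wedge a}$, \eqref{eq:gen} and \eqref{eq:basic} give
\[
\log\E e^{u(S_\lambda-\theta_\lambda)}\le\theta_\lambda u^2+8mu^2/a\le9mv_ju^2 .
\]
By \eqref{eq:basic} we may take $u=\pm\frac12\sqrt{x/(mv_j)}$. Hence $\P(|S_\lambda-\theta_\lambda|\ge y\sqrt{xmv_j})\le2e^{9x/4-yx/2}$. Take for $y$ a large multiple of $\tau$, and sum over the $2d$ coordinates that belong to $I$.
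\end{proof}

\section{Upper bound for the two-round estimator}\label{sec:two}

Dividing the sample equally among $J$ levels inflates the noise from $\sigma_j$ to $\sqrt J\sigma_j$, which hides individual coefficients of size $\sigma_j$. Their \emph{proportion} at each level can still be estimated, because averaging over $2^j$ intervals compensates for a variance of order $e^{cJ}$. These proportions tell us where to spend the second part of the sample. Put
\[
c_0=\tfrac1{40},\qquad j_0=\Big\lfloor\frac{\log_2\nu}{2d+3}\Big\rfloor,\qquad \ell=\lceil J^{1/4}\rceil,\qquad b_j=K\sigma_j\sqrt{2J/c_0},
\]
and write $b_I=b_j$ for $I\in\Ic_j$. To \emph{query level $j$} means to query $(\psi_I)_{I\in\Ic_j}$.

\subsubsection*{Step 1: pilot estimates}
Query $\phi$ with share $c_0$, and call the answer $Y^\phi$. Query each level $j<J$ with share $c_0/J$, and call the answers $Y^0_I$.

\subsubsection*{Step 2: choice of a level}
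Query each level $j_0\le j<J$ once more with share $c_0/J$. Let $u_j=\sqrt{\gamma J/(mv_j)}$, where $\gamma=\gamma(d)>0$ is fixed in the proof of Lemma~\ref{lem:level}. Compute
\begin{align*}
U_{I,l}(u)&=(1+\ii u)^{S_{(I,l,+)}}(1-\ii u)^{S_{(I,l,-)}}\,|G(1+\ii u)|^{-4m},\\
\widehat\eta_j&=2^{-j}\sum_{I\in\Ic_j}\sum_{l=1}^d\Big(1-\frac1{u_j}\int_0^{u_j}\operatorname{Re}U_{I,l}(u)\,\mathrm du\Big).
\end{align*}
Let $\jhat$ be the smallest integer $k\in[j_0,J]$ such that $\widehat\eta_j\le2\cdot2^{-(j-k)/4}$ for all $k\le j<J$.

\subsubsection*{Step 3: reallocation}
Query each level $j<J$ with share $w_j=c_0(1+|j-\jhat|)^{-2}$, and call the answers $Y^1_I$.

\medskip
For a set $\Sc$ of intervals, define
\[
\fhat_\Sc=\langle Y^\phi,\phi\rangle+\sum_{j<J}\sum_{I\in\Ic_j}\langle\widehat\beta_I,\psi_I\rangle,
\]
where, for $I\in\Ic_j$,
\[
\widehat\beta_I=\begin{cases}
Y_I^1,&\text{if }j\le\jhat,\\
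Y_I^1\,\1\{|Y^1_I|>2K\sigma_j\sqrt{(j-\jhat)/w_j}\},&\text{if }\jhat<j\le\jhat+\ell,\\
\widetilde\beta_I:=Y_I^0\,\1\{I\in\Sc\text{ or }|Y^0_I|>2\sqrt J\,b_j\},&\text{if }j>\jhat+\ell.
\end{cases}
\]
Steps 1 and 2 form the first round and Step 3 the second. The three steps have total shares at most $2c_0$, $c_0$ and $3c_0$, and a query uses at most $4wn$ data holders. We reserve a separate part of the sample for each step. Data holders who are not needed release a constant.

\begin{theorem}\label{thm:two}
Let Assumption~\ref{ass} hold with $1/d\le s<d$ and $r\le d$. If $\alpha>1$, suppose that $M$ bounds the densities in $\Dc$. If $p>r/(s+1)$, then the two-round estimator with $\Sc=\emptyset$ satisfies
\[
\sup_{f\in\Dc}\E\|\fhat_\emptyset-f\|_r^r\lesssim\rate^* .
\]
\end{theorem}

The proof is given in Appendix~\ref{app:two}.

\section{Upper bounds for the fully adaptive estimator}\label{sec:main}

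Outside the dense zone, the threshold $\sqrt Jb_j$ at the fine levels must be lowered to the order $b_j$. We achieve this by successive elimination. Disjoint intervals can share a query even if their levels differ, so every elimination makes the next test more accurate. The remaining intervals are still nested, however. We make them disjoint by cutting holes, which the following lemma allows at a small cost in bias.

\begin{lemma}\label{lem:holes}
Let $I\in\Ic_j$, and let $F\subset I$ satisfy $|F\cap I'|\ge|I'|/2$ for all $I'\in\Ic_{j+\ell}$ contained in $I$. There is a function $g_I$ that vanishes outside $F$, is bounded by a constant $B(d)$, and satisfies, for every $f$,
\[
\Big||I|^{-1}\!\int g_If-\beta_I\Big|\le\Delta_I:=B|I|^{-1}\!\int_I|f-P_{j+\ell}f| .
\]
\end{lemma}

\begin{proof}
Fix $I'$ and $l$. The Remez inequality implies $\sup_{I'}u^2\le C(d)|I'|^{-1}\int_{F\cap I'}u^2$ for polynomials $u$ of degree less than $d$. Let $\pi$ be the polynomial of degree less than $d$ with $\int_{F\cap I'}\pi u=\int_{I'}\psi_{I,l}u$ for all such $u$. Taking $u=\pi$ shows that $\sup_{I'}|\pi|$ is bounded in terms of $d$. Put $g_{I,l}=\pi$ on $F\cap I'$. Then $\int g_IP_{j+\ell}f=\int\psi_IP_{j+\ell}f=|I|\beta_I$, and the claim follows.
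\end{proof}

A family $\Cc$ of dyadic intervals is \emph{separated} if the levels of any two distinct nested members differ by at least $\ell$. To \emph{test} $\Cc$ with share $w$ and factor $y$, proceed as follows. For $I\in\Cc$, let $F_I$ be $I$ minus the union of the members of $\Cc$ strictly contained in $I$. These sets are disjoint. Call $I$ \emph{crowded} if $F_I$ violates the hypothesis of Lemma~\ref{lem:holes}. Query the functions $g_I$ of all other members with share $w$. An interval \emph{passes} if it is not crowded and $|Y_I|>3yb_I$.

\subsubsection*{Step 4: screening}
Put $x_0=1$ and $x_{t+1}=e^{x_t}\wedge\sqrt J$. Let $T=\log^*\sqrt J$ be the first index with $x_T=\sqrt J$, and put $D_t=\lceil J/(2^tx_t)\rceil$. For large $\nu$ we have $D_t\ge J^{1/3}\ge2\ell$ for all $t\le T$. Let $\Ac_0$ consist of all dyadic intervals of level less than $J$.

\begin{itemize}
\item \emph{Stages $t=0,\dots,T$.} The \emph{depth} of $I\in\Ac_t$ is the number of members of $\Ac_t$ that strictly contain it. Divide $\Ac_t$ into $D_t$ families according to the depth modulo $D_t$. Test each family with share $c_02^{-t}/D_t$ and factor $1$. The intervals that pass form $\Ac_{t+1}$.
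\item \emph{Final stage.} For $I\in\Ac_{T+1}$, let $h_I$ be the largest $h\in\{0,\dots,2\ell\}$ such that $I$ contains a member of $\Ac_{T+1}$ that is $h$ levels finer. For each $h<\ell$, test the family $\{I:h_I=h\}$ with share $c_0(1+h)^{-2}$ and factor $1+h$. The intervals that pass form $\Sc$.
\end{itemize}

The families in stage $t$ are separated because $D_t\ge\ell$. In the final stage, suppose that $I'\subset I$ is $k$ levels finer, with $1\le k\le\ell$ and $h_{I'}<\ell$. Then $h_I\ge k+h_{I'}$, so these families are separated too.

Step 4 has total share at most $4c_0$ and uses its own part of the sample. The four steps together thus need at most $40c_0n=n$ data holders. Steps 1--3 run alongside stages $0$ and $1$, so the number of rounds is $T+2\le\log^*\nu+1$.

\begin{theorem}\label{thm:main}
Steps 1--4 define a locally $\alpha$-differentially private mechanism with at most $\log^*\nu+1$ rounds. Let $1\le p,q\le\infty$, $1\le r\le d$ and $1/d\le s<d$, and let Assumption~\ref{ass} hold. If $\alpha>1$, suppose that $M$ bounds the densities in $\Dc$. Then
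\[
\sup_{f\in\Dc}\E\|\fhat_\Sc-f\|_r^r\asymp\mathcal R^*_{n,\alpha}\asymp\rate^* .
\]
\end{theorem}

The proof is given in Appendix~\ref{app:main}. For $\alpha\le1$ the procedure depends only on $n$, $\alpha$ and the arbitrary integer $d$. For $\alpha>1$ it also uses $M$, which plays the role of the upper bound on the radius required in \cite{BDKS}.

\section{Discussion}

The logarithmic cost of adaptation found in \cite{BDKS,CCV} comes from choosing the mechanism before any view has been seen. Once the mechanism may react to earlier views, the adaptive rate under integrated risk equals the minimax rate. The elbow at $p=r/(s+1)$ then also separates two amounts of interaction. For $\alpha\le1$, Theorems~\ref{thm:rounds}, \ref{thm:two} and \ref{thm:main} show that exactly two rounds are needed in the dense zone, and $\log^*(n\alpha^2)+O(1)$ rounds in the sparse zone with $s>1/p$.

For large $\alpha$, the effective sample size $ne^\alpha$ lies between the two quantities in \cite{BDKS}. In the dense zone, for instance, the rate without privacy is attainable if and only if $e^\alpha\gtrsim n^{1/(2s+1)}$. The upper bound in \cite{BDKS} requires $\alpha^2\gtrsim n^{1/(2s+1)}$ for this.

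We have not treated the supremum loss, nor the case $s\le1/p$ with $\alpha\to\infty$. We also do not prove that Theorem~\ref{thm:rounds}(ii) is sharp for each fixed $R$, and we do not determine the least number of rounds on the critical line.

\appendix

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

Mix a density of norm less than $L$ with a small multiple of a smooth density. This gives $f_0\in\Dc$ with $\|f_0\|_{spq}<L$ that is bounded away from zero on $U=[1/4,3/4]$.

Let $\chi$ be a compactly supported $C^d$ function. If, for each $j$, the functions $\chi(2^j\cdot-k)$, $k\in K_j$, have disjoint supports, then for $A_j\ge0$
\begin{equation}\label{eq:atoms}
\Big\|\sum_{j\ge0}A_j\sum_{k\in K_j}\chi(2^j\cdot-k)\Big\|_{spq}\lesssim\big\|\big(A_j|K_j|^{1/p}2^{j(s-1/p)}\big)_j\big\|_{\ell_q}.
\end{equation}
Indeed, the $j$-th summand has modulus of smoothness $\omega_d(\cdot,t)_p\lesssim(1\wedge2^jt)^dA_j(|K_j|2^{-j})^{1/p}$, and Young's inequality for sequences applies. The constant is uniform for $s$ in compact subsets of $(0,d)$.

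We write $\P_f$ for the law of the views. The next lemma is a version of a contraction inequality in \cite{AZ}.

\begin{lemma}\label{lem:kl}
For $Q\in\mathcal Q_\alpha$ and densities $f,f'$,
\[
\KL(\P_{f'},\P_f)\le N\|f'-f\|_1^2\ \wedge\ n\int(f'-f)^2/f .
\]
\end{lemma}

\begin{proof}
By the chain rule, it suffices to bound $\chi^2(Qf',Qf)$ for a single private kernel $Q$. The second bound is then the data processing inequality. For the first, write $f'-f=\tau(h_+-h_-)$ with densities $h_\pm$ and $\tau=\|f'-f\|_1/2$. Put $u_\pm=\mathrm dQh_\pm/\mathrm dQf$. The ratio of any two of $1,u_+,u_-$ is at most $e^\alpha$. Hence $|u_+-u_-|$ is at most $e^\alpha-1$, and also at most $(1-e^{-\alpha})(u_++u_-)$. Therefore
\[
\chi^2(Qf',Qf)=\tau^2\int(u_+-u_-)^2\,\mathrm dQf\le2a\tau^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Fix $\delta\in\{1,2\}$, with $\delta=2$ if $\alpha\le1$. Let $\chi$ be a smooth density supported in $(0,1)$, and define $\chi_I$ in the same way as $\psi_I$. For each $j$ in a finite set $\Jc$, take $k_j$ \emph{blocks}, each consisting of $l_j\ge4$ intervals of level $j$. We require that the intervals of all blocks, over all levels, are disjoint and lie in $U$. Select one interval from each block, uniformly and independently, and put
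\[
f=(1-\tau)f_0+c\sum_{j\in\Jc}A_j\sum_{I\in\Ic_j\text{ selected}}\chi_I,\qquad\tau=c\sum_{j\in\Jc}A_jk_j2^{-j}.
\]
Suppose that
\begin{equation}\label{eq:cond}
\big\|\big(A_jk_j^{1/p}2^{j(s-1/p)}\big)_{j\in\Jc}\big\|_{\ell_q}\lesssim1\qquad\text{and}\qquad n_\delta A_j^22^{-j\delta}\lesssim\log l_j .
\end{equation}
Since $k_j\le2^j$, we have $\tau\lesssim c\sum_j2^{-js}$. For small $c>0$ we thus have $\tau\le1/2$, and $f\in\Dc$ by \eqref{eq:atoms}.

Fix the selections in all blocks but one, of level $j$. By Lemma~\ref{lem:kl}, the divergence between any two of the remaining $l_j$ hypotheses is at most $Cc^2n_\delta A_j^22^{-j\delta}\le\frac14\log l_j$. By Fano's inequality \cite{Tsy}, any rule misidentifies the selected interval with probability at least $1/4$. Apply this to the rule that minimises the $\L^r$-distance to $\ftilde$ on the block. When it errs, the integral of $|\ftilde-f|^r$ over the block is $\gtrsim2^{-j}A_j^r$. Summing over the blocks gives
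\begin{equation}\label{eq:blocks}
\mathcal R^*_{n,\alpha}\gtrsim\sum_{j\in\Jc}k_j2^{-j}A_j^r .
\end{equation}

\emph{Case 1: $p>\delta r/(2s+\delta)$.} Take one level with $2^j\asymp n_\delta^{1/(2s+\delta)}$, and $k_j\asymp2^j$, $l_j=4$, $A_j=2^{-js}$. Then \eqref{eq:cond} holds and \eqref{eq:blocks} gives $\rate_\delta$.

\emph{Case 2: $p<\delta r/(2s+\delta)$, or equality holds and $q\le p$.} Take one level with $2^j\asymp(n_\delta/\log n_\delta)^{1/(2(s-1/p)+\delta)}$, and $k_j=1$, $l_j=2^{j-1}$, $A_j=2^{-j(s-1/p)}$. Again \eqref{eq:cond} holds and \eqref{eq:blocks} gives $\rate_\delta$.

\emph{Case 3: $p=\delta r/(2s+\delta)$ and $q>p$.} Fix $u,u'$ with $(2s+\delta)^{-1}<u<u'<(2(s-1/p)+\delta)^{-1}$, and write $\Lambda=\log n_\delta$. Let $\Jc=\{j:n_\delta^u\le2^j\le n_\delta^{u'}\}$, so that $|\Jc|\asymp\Lambda$. Put
\[
A_j=(2^{j\delta}\Lambda/n_\delta)^{1/2},\qquad k_j=\big\lfloor\Lambda^{-p/q}\big(2^{-j(s-1/p)}/A_j\big)^p\big\rfloor .
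\]
The choice of $u$ and $u'$ ensures $1\le k_j\le2^jn_\delta^{-\varepsilon}$ for some $\varepsilon>0$. Assign to each level its own dyadic subinterval of $U$ of length $\asymp1/\Lambda$. It has room for $k_j$ blocks of size $l_j=\lfloor n_\delta^{\varepsilon/2}\rfloor$, and \eqref{eq:cond} holds. Since $\delta(r-p)/2=sp$, every term in \eqref{eq:blocks} is of order $\Lambda^{-p/q}(\Lambda/n_\delta)^{(r-p)/2}$. Finally $(r-p)/2=rs/(2s+\delta)$, so the sum is of order $\rate_\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:rounds}}
Choose $f_0$ for $s=s_2$. The norm is monotone in $s$, so $f_0$ serves for all $s\le s_2$. Put $\Gamma=1$ in (i) and $\Gamma=\log^{(R)}N$ in (ii), and let $\theta=(\Gamma\log N/N)^{1/2}$. Define $s(j)$ by
\[
2^{-j(s(j)+1)}=\theta\ \text{ in (i)},\qquad 2^{-j(s(j)+1-1/p)}=\theta\ \text{ in (ii)}.
\]
The set $\Jc=\{j:s(j)\in[s_1,s_2]\}$ satisfies $|\Jc|\asymp\min\Jc\asymp\log N$.

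Let $\chi$ be a compactly supported orthonormal $C^d$ wavelet. For $j\in\Jc$, choose a set $K_j$ of $\asymp2^j$ integers such that the functions
\[
h_v=c\,\theta\,2^j\chi(2^j\cdot-k),\qquad v=(j,k),\ k\in K_j,
\]
have disjoint supports in $U$. We write $\operatorname{av}_v$ for the average over uniform $j\in\Jc$ and uniform $k\in K_j$.

\emph{The information available.} For a single private kernel $Q$ and an event $E$, we have $|Q(E\mid x)-Qf_0(E)|\le(e^\alpha-1)Qf_0(E)$. Since $\int h_v=0$, Bessel's inequality gives
\[
\operatorname{av}_v\Big(\int Q(E\mid x)h_v(x)\,\mathrm dx\Big)^2\lesssim\frac{c^2\theta^2\alpha^2}{\log N}\,Qf_0(E)^2 .
\]
Divide by $Qf_0(E)$, sum over a finite partition, and take the supremum over partitions. This yields $\operatorname{av}_v\chi^2(Q(f_0+h_v),Qf_0)\lesssim c^2\theta^2\alpha^2/\log N$. Let $\mathsf I_{t,v}$ be the sum of these divergences over the kernels of batch $t$. It is a function of the earlier batches. For every history,
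\begin{equation}\label{eq:info}
\operatorname{av}_v\mathsf I_{t,v}\le\Gamma':=Cc^2\Gamma .
\end{equation}

\emph{Proof of (i).} Here $\mathsf I_{1,v}$ is deterministic. Hence there is a level $j$ at which $\mathsf I_{1,(j,k)}\le2\Gamma'$ for at least half of the $k\in K_j$. For small $c$, the functions $f_\omega=f_0+\sum_k\omega_kh_{(j,k)}$, $\omega\in\{0,1\}^{K_j}$, belong to $\mathcal D^{s(j)}_{pq}(L)$. Since $Qf_\omega\ge e^{-1}Qf_0$ for every private kernel, changing $\omega_k$ produces a Kullback--Leibler divergence of at most $e\,\mathsf I_{1,(j,k)}$. For small $c$ and uniform $\omega$, each of these $\omega_k$ is therefore misidentified with probability at least $1/4$. As in \eqref{eq:blocks},
\[
\mathcal R(s(j))\gtrsim(\theta2^j)^r=\theta^{rs(j)/(s(j)+1)}.
\]

\emph{Proof of (ii).} For small $c$, the function $f_v=f_0+h_v$ belongs to $\mathcal D^{s(j)}_{pq}(L)$. Write $\P_v$ and $\P_0$ for the laws under $f_v$ and $f_0$, and $\mathsf L_{t,v}$ for their likelihood ratio on the first $t$ batches. Define
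\[
\Sigma_0=0,\qquad A_t=4^{t+2}\Gamma'e^{\Sigma_{t-1}},\qquad \Sigma_t=\Sigma_{t-1}+A_t,
\]
and $E_{t,v}=\{\mathsf I_{u,v}\le A_u\text{ for all }1\le u\le t\}$. This event is determined before batch $t$, and the views within a batch are conditionally independent. Hence, by induction, $\E_0[\mathsf L_{t,v}^2\1_{E_{t,v}}]\le e^{\Sigma_t}$. By the Cauchy--Schwarz inequality and \eqref{eq:info},
\[
\operatorname{av}_v\P_v(E_{t-1,v}\setminus E_{t,v})\le\big(e^{\Sigma_{t-1}}\operatorname{av}_v\P_0(\mathsf I_{t,v}>A_t)\big)^{1/2}\le2^{-t-2}.
\]
Thus $\operatorname{av}_v\P_v(E_{R,v}^c)\le1/4$.

Fix $\kappa\in(0,1/2]$ with $16N^\kappa\le\min_j|K_j|$. Take $c$ so small that $\Sigma_1=64\Gamma'\le\kappa\log^{(R)}N$. For $t\ge2$ we have $4^{t+1}\Gamma'\le\Sigma_{t-1}$, and so $\Sigma_t\le5\Sigma_{t-1}e^{\Sigma_{t-1}}$. Since $5y\le e^{y/2}$ for $y\ge8$, induction gives $\Sigma_t\le\kappa\log^{(R-t+1)}N$. In particular $e^{\Sigma_R}\le N^\kappa$.

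For fixed $j$, the events $C_v=\{\|\ftilde-f_v\|_r<\|h_v\|_r/2\}$ are disjoint. Therefore
\[
\operatorname{av}_v\P_v(C_v\cap E_{R,v})\le\big(N^\kappa\operatorname{av}_v\P_0(C_v)\big)^{1/2}\le1/4 .
\]
Hence $\P_v(C_v)\le1/2$ for some $v=(j,k)$. With $s=s(j)$ we conclude that
\[
\mathcal R(s)\gtrsim\|h_v\|_r^r\asymp\theta^{r(s-1/p+1/r)/(s+1-1/p)},
\]
which is the claim. \qed

\section{Proofs of Section~\ref{sec:two}}\label{app:two}

Except in its last subsection, this appendix does not assume $p>r/(s+1)$.

\subsection{Preliminaries}
We use two standard facts \cite{DL}. The first is the Whitney--Jackson inequality $\|f-P_jf\|_\kappa\lesssim\omega_d(f,2^{-j})_\kappa$. The second is the embedding $\mathcal B^s_{pq}\subset\mathcal B^{s-1/p+1/\kappa}_{\kappa q}$ for $\kappa\ge p$ and $s>1/p-1/\kappa$. For $f\in\Dc$ and $1\le\kappa\le r$, they give $\|f\|_r\lesssim1$ and
\begin{equation}\label{eq:approx}
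\big\|(2^{js}\|f-P_jf\|_p)_j\big\|_{\ell_q}\lesssim1,\qquad\|f-P_jf\|_\kappa\lesssim2^{-j(s-(1/p-1/\kappa)_+)}.
\end{equation}
Since $\psi_I$ is orthogonal to $P_jf$ for $I\in\Ic_j$, Jensen's inequality gives
\begin{equation}\label{eq:coef}
\sum_{I\in\Ic_j}|I||\beta_I|^\kappa\lesssim\|f-P_jf\|_\kappa^\kappa .
\end{equation}

Put $y_j=2^{-js}/\sigma_j$, and let $j_*$ be the first level with $y_j\le1$. Since $1/y_j\lesssim2^{j(d+1)}\nu^{-1/2}$, we have $j_*>j_0$. We claim that
\begin{equation}\label{eq:easy}
\sigma_{j_*}^r+\|f-P_Jf\|_r^r\lesssim\rate^* .
\end{equation}
With $s'=s-(1/p-1/r)_+$, a comparison of exponents shows that
\[
\rate_\delta\ge n_\delta^{-rs/(2s+\delta)}\vee n_\delta^{-rs'/(2(s-1/p)+\delta)}.
\]
Now $\sigma_{j_*}\asymp2^{-j_*s}$. So $2^{j_*(2s+\delta)}\gtrsim n_\delta$ for some $\delta$, with $\delta=2$ if $\alpha\le1$. This bounds the first term of \eqref{eq:easy}. The second term is $\lesssim2^{-Jrs'}$. For $\alpha\le1$, use $2^{-J}\lesssim N^{-d}$ and $2(s-1/p)+2\ge2/d$. For $\alpha>1$, use $2^{-J}\lesssim J^4/n$ and $2(s-1/p)+1>1$. This proves \eqref{eq:easy}.

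Define
\[
j_1=\begin{cases}\infty,&\text{if }p>r/(s+1),\\
\min\{j:2^j>a\},&\text{if }\alpha>1\text{ and }r/(2s+1)<p\le r/(s+1),\\
0,&\text{otherwise.}\end{cases}
\]
There is a number $0<\vartheta<1\wedge(p/r)$ such that
\begin{equation}\label{eq:dense}
\sum_{j<j_1}\sigma_j(1\wedge y_j)^\vartheta\lesssim\sigma_{j_*}.
\end{equation}
To see this, take $\delta=2$ in the first case and $\delta=1$ in the second, and choose $\vartheta>\delta/(2s+\delta)$. The terms with $j\le j_*$ are bounded by a geometric series. For $j_*<j<j_1$ we have $\sigma_j\lesssim2^{(j-j_*)\delta/2}\sigma_{j_*}$. The $j$-th term is then $\lesssim\sigma_{j_*}2^{(j-j_*)(\delta(1-\vartheta)/2-s\vartheta)}$, and the exponent is negative.

\subsection{The selected level}
Put $e_j=\sum_{I\in\Ic_j}(|\beta_I|\wedge\sigma_j)\1_I$.

\begin{lemma}\label{lem:level}
There is an event $\Omega$, determined by Step 2, with $\P(\Omega^c)\lesssim2^{-2dJ}$, on which
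\[
\jhat\le j_*+C\qquad\text{and}\qquad\sum_{\jhat<j<J\wedge j_1}(j-\jhat)^4\|e_j\|_r\lesssim\sigma_{j_*}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $u_j^2\le\gamma(1\wedge a)$. For small $\gamma$, all arguments of $G$ below thus lie in the domain of \eqref{eq:gen}. That identity gives
\[
\E U_{I,l}(u)=\exp\big(\ii u\,m|I|\beta_{I,l}/(2dB)\big).
\]
Moreover $u_jm2^{-j}\asymp1/\sigma_j$, and $1-\sin(y)/y\asymp1\wedge y^2$. Hence
\begin{equation}\label{eq:eta}
\eta_j:=\E\widehat\eta_j\asymp\|e_j/\sigma_j\|_2^2 .
\end{equation}

Let $k=16d^2(d+1)$, $0\le u\le u_j$ and $z=(1+u^2)^k$. For small $\gamma$ we have
\[
z-1\le2ku^2,\qquad G(z)\le e^{8k^2u^2/a},\qquad|G(1+\ii u)|^{-1}\le e^{u^2/a}.
\]
By \eqref{eq:gen} and \eqref{eq:basic},
\[
\E|U_{I,l}(u)|^{2k}=\E z^{S_{(I,l,+)}}\,\E z^{S_{(I,l,-)}}\,|G(1+\ii u)|^{-8km}\le e^{C(k)mv_ju^2}\le e^{C(k)\gamma J}.
\]
We fix $\gamma$ so small that the right-hand side is at most $2^J$. Now $\widehat\eta_j$ is an average of $2^j$ independent variables. The Marcinkiewicz--Zygmund inequality therefore gives $\E|\widehat\eta_j-\eta_j|^{2k}\lesssim2^{J-jk}$. Let
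\[
\Omega=\{|\widehat\eta_j-\eta_j|\le2^{-j/4}\text{ for all }j_0\le j<J\}.
\]
Since $j_0\ge J/(4d^2)$, Markov's inequality yields $\P(\Omega^c)\lesssim J2^{J-j_0k/2}\lesssim2^{-2dJ}$.

For $j\ge j_*$, \eqref{eq:eta}, \eqref{eq:coef} and \eqref{eq:approx} give $\eta_j\lesssim\|e_j/\sigma_j\|_1\lesssim y_j\le2^{-(j-j_*)/2}$. On $\Omega$, the integer $(j_*+C)\wedge J$ thus satisfies the condition defining $\jhat$ if $C$ is large. This is the first claim.

On $\Omega$ we also have $\eta_j\le3\cdot2^{-(j-\jhat)/4}$ for $\jhat\le j<J$. As $0\le e_j/\sigma_j\le1$, we obtain the two bounds
\[
\|e_j/\sigma_j\|_r\lesssim2^{-(j-\jhat)/(4(r\vee2))}\qquad\text{and}\qquad\|e_j/\sigma_j\|_r\lesssim(1\wedge y_j)^{1\wedge(p/r)}.
\]
The second uses \eqref{eq:coef} with $\kappa=p\wedge r$. A weighted geometric mean of the two gives $(j-\jhat)^4\|e_j\|_r\lesssim\sigma_j(1\wedge y_j)^\vartheta$. Now apply \eqref{eq:dense}.
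\end{proof}

\subsection{Decomposition of the risk}
For all vectors $Y,\beta$ and all $z>0$,
\[
\big|Y\1\{|Y|>2z\}-\beta\big|\le3(|\beta|\wedge z)+3|Y-\beta|\1\{|Y-\beta|>z\}.
\]
Let $Y_I$ be the answer to a query of level $j$ with share $w$. Let $1\le x\le J$ and $z\ge K\sigma_j\sqrt{x/w}$. Integrating the bound of Lemma~\ref{lem:tail} and using $r\le d$, we obtain
\begin{equation}\label{eq:thr}
\|Y_I-\beta_I\|_{(2r)}\lesssim\frac{\sigma_j}{\sqrt w},\qquad
\big\|Y_I\1\{|Y_I|>2z\}-\beta_I\big\|_{(r)}\lesssim|\beta_I|\wedge z+ze^{-4x}.
\end{equation}
Whatever the set $\Sc$ is, $|\widetilde\beta_I-\beta_I|\le|Y^0_I-\beta_I|+2\sqrt Jb_I$. Therefore
\begin{equation}\label{eq:crude}
\|\widetilde\beta_I-\beta_I\|_{(r)}\lesssim\sqrt J\,b_I .
\end{equation}

\begin{lemma}\label{lem:dec}
Let $\Sc$ be empty or given by Step 4. For $I\in\Ic_j$, $j<J$, put
\[
\epsilon_I=\begin{cases}0,&\text{if }j\le\jhat,\\
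|\beta_I|\wedge(j-\jhat)^{3/2}\sigma_j,&\text{if }\jhat<j\le\jhat+\ell,\\
\|\widetilde\beta_I-\beta_I\|_{(r)},&\text{if }j>\jhat+\ell.\end{cases}
\]
Then $\E\|\fhat_\Sc-f\|_r^r\lesssim\rate^*+\E\big[\1_\Omega\|\sum_I\epsilon_I\1_I\|_r^r\big]$.
\end{lemma}

\begin{proof}
Condition on Step 2, which is independent of $Y^\phi$ and of the $\widetilde\beta_I$. Let $\bar\epsilon_I$ be the conditional value of $\|\widehat\beta_I-\beta_I\|_{(r)}$. By Minkowski's inequality at each point of $[0,1]$, the conditional risk is
\[
\lesssim\sigma_0^r+\|f-P_Jf\|_r^r+\Big\|\sum_I\bar\epsilon_I\1_I\Big\|_r^r .
\]
The first two terms are covered by \eqref{eq:easy}. By \eqref{eq:thr} and \eqref{eq:crude}, we always have $\bar\epsilon_I\lesssim J\sigma_j$. So the event $\Omega^c$ contributes $\lesssim2^{-2dJ}(J2^J\sigma_0)^r\lesssim\sigma_0^r$.

For $j\le\jhat$, \eqref{eq:thr} gives $\bar\epsilon_I\lesssim(1+\jhat-j)\sigma_j$. For $j=\jhat+k$ with $1\le k\le\ell$, it gives $\bar\epsilon_I\lesssim\epsilon_I+k^{3/2}e^{-4k}2^k\sigma_{\jhat}$. Hence $\sum_I\bar\epsilon_I\1_I\lesssim\sigma_{\jhat}+\sum_I\epsilon_I\1_I$. Finally, $\sigma_{\jhat}\lesssim\sigma_{j_*}$ on $\Omega$.
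\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Here $j_1=\infty$ and $\Sc=\emptyset$. Apply \eqref{eq:thr} to $Y_I^0$ with $x=J$ and $z=\sqrt Jb_j\asymp J\sigma_j$. Since $J\le\ell^4$, we obtain
\[
\epsilon_I\lesssim(j-\jhat)^4(|\beta_I|\wedge\sigma_j)+Je^{-4J}\sigma_j
\]
for $j>\jhat+\ell$. For $\jhat<j\le\jhat+\ell$ the same bound holds by definition. The last term, summed over $j<J$, is $\lesssim\sigma_0$. Lemmas~\ref{lem:level} and \ref{lem:dec} and \eqref{eq:easy} complete the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Privacy and the number of rounds have been established above. In view of Theorem~\ref{thm:lower}, it remains to prove the upper bound.

We may assume that $r>1$ if $\alpha\le1$, and that $r>2$ if $\alpha>1$. Indeed, $(s+1)p$ exceeds $1$ in the first case and $2$ in the second. A smaller $r$ can thus be increased within the dense zone, where $(\rate^*)^{1/r}$ does not depend on $r$, and Jensen's inequality applies. Consequently, for some $g>0$,
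\begin{equation}\label{eq:growth}
2^{-(j+1)}b_{j+1}^r\ge2^g\cdot2^{-j}b_j^r\qquad\text{for all }j\ge0 .
\end{equation}

\subsection{The error after screening}
All intervals in the following definitions have level less than $J$, and the definitions are not random. Call $I$
\begin{itemize}
\item \emph{large} if $|\beta_I|>b_I$, \emph{rough} if $\Delta_I>b_I$, and \emph{null} if it is neither;
\item \emph{exceptional} if it contains a rough interval (possibly itself), or a large interval that is at least $\ell$ levels finer.
\end{itemize}
If $I$ is large and not exceptional, let $H_I<\ell$ be the largest $h$ such that $I$ contains a large interval that is $h$ levels finer. Put $H_I=0$ otherwise.

\begin{lemma}\label{lem:screen}
If $I$ is not exceptional, then
\[
\|\widetilde\beta_I-\beta_I\|_{(r)}\lesssim(1+H_I)(|\beta_I|\wedge b_I)+e^{-2J}b_I .
\]
\end{lemma}

\begin{proof}
Put $x=x_t$ for a test in stage $t$, and $x=J$ for a test in the final stage. A test with share $w$ and factor $y$ then satisfies $K\sigma_j\sqrt{x/w}\le yb_j$. By Lemma~\ref{lem:tail}, every queried interval $I'$ satisfies, conditionally on the past,
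\begin{equation}\label{eq:test}
\P(|Y_{I'}-\mu_{I'}|\ge\tau yb_{I'})\le e^{-4d\tau x}\qquad\text{for }\tau\ge1.
\end{equation}
A null interval has $|\mu_{I'}|\le2b_{I'}$ by Lemma~\ref{lem:holes}. It therefore passes with conditional probability at most $e^{-4dx}$. Within one stage, these events are conditionally independent.

\emph{Null intervals.} Let $I$ be null. The indicator in $\widetilde\beta_I$ equals one with probability at most $2e^{-4dJ}$. By the Cauchy--Schwarz inequality and \eqref{eq:thr},
\[
\|\widetilde\beta_I-\beta_I\|_{(r)}\lesssim|\beta_I|+e^{-2J}b_I,
\]
as claimed.

\emph{Large intervals are rarely obstructed.} Let $I\in\Ic_j$ be large and not exceptional. Then all its subintervals that are more than $H_I$ levels finer are null. Let $E$ be the event that $I$ is crowded in some stage, or that it reaches the final stage with $h_I>H_I$. We show that
\begin{equation}\label{eq:obstruct}
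\P(E)\lesssim J^{-r/2}.
\end{equation}

In stage $0$ the families are the levels, so $F_I=I$. Fix $z\in I$ and $1\le t\le T$. Suppose that $I$ is tested in stage $t$ and that $z\notin F_I$. Then $z$ lies in at least $D_t$ members of $\Ac_t$ strictly contained in $I$. Since $D_t\ge2\ell$, at least $k=\lceil D_t/2\rceil$ of them are null, and all of them have passed stage $t-1$. Only $J$ intervals contain $z$. The probability of this event is thus at most
\[
\binom Jk e^{-12kx_{t-1}}\le\big(2e\cdot2^tx_te^{-12x_{t-1}}\big)^k\le e^{-k}\le e^{-J^{1/3}/2},
\]
where we used $t\le x_{t-1}$ and $x_t\le e^{x_{t-1}}$. In the final stage, $z\notin F_I$ requires that a null interval containing $z$ has passed stage $T$. This has probability at most $Je^{-\sqrt J}\le e^{-J^{1/3}/2}$.

Now apply Markov's inequality to $|I'\setminus F_I|$ for each of the $2^\ell$ intervals $I'\subset I$ of level $j+\ell$. It follows that $I$ is crowded in some stage with probability at most $(T+1)2^{\ell+1}e^{-J^{1/3}/2}$. Next, $h_I>H_I$ requires that one of at most $2^{2\ell+1}$ null intervals has passed stage $T$. This has probability at most $2^{2\ell+1}e^{-\sqrt J}$. Since $\ell=\lceil J^{1/4}\rceil$, \eqref{eq:obstruct} follows.

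\emph{The error for large intervals.} If $I$ is not retained, then $|\beta_I|\le2\sqrt Jb_I+|Y_I^0-\beta_I|$. Hence
\[
|\widetilde\beta_I-\beta_I|\le|Y^0_I-\beta_I|+2\sqrt Jb_I\1_E+|\beta_I|\1_{E^c\cap\{I\notin\Sc\}} .
\]
By \eqref{eq:thr} and \eqref{eq:obstruct}, the first two terms have $\|\cdot\|_{(r)}$-norm $\lesssim b_I$. Write $|\beta_I|=2\tau(1+H_I)b_I$. If $\tau<4$, the third term is at most $8(1+H_I)b_I$.

Let $\tau\ge4$. On $E^c\cap\{I\notin\Sc\}$, some test with factor $y\le1+H_I$ has returned $|Y_I|\le3yb_I$. As $I$ is not rough, in this test
\[
|Y_I-\mu_I|\ge|\beta_I|-b_I-3yb_I\ge\tau yb_I .
\]
By \eqref{eq:test}, the probability of this is at most $\sum_{t\le T}e^{-4d\tau x_t}+e^{-4d\tau J}\lesssim e^{-\tau}$. The third term thus has norm $\lesssim\tau e^{-\tau/r}(1+H_I)b_I\lesssim(1+H_I)b_I$.
\end{proof}

\subsection{Deterministic bounds}
If $p<r$, put $\bar p=p$. Otherwise fix $\bar p$ with $1\vee\vartheta r\le\bar p<r$. Since $(s-1/p)r+1>0$, we can fix $\rho\in(\bar p,r)$ with
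\begin{equation}\label{eq:rho}
r-\rho<(s-1/p)\rho+1 .
\end{equation}
With the convention $\|\cdot\|_0^0=1$, define
\[
V_j=\min_{\kappa\in\{0,\bar p,\rho\}}b_j^{r-\kappa}\|f-P_jf\|_\kappa^\kappa .
\]

\begin{lemma}\label{lem:V}
We have $\sum_{j_1\le j<2J}V_j\lesssim\rate^*$ and $\sum_{j<2J}V_j\lesssim J^{r/2}\rate^*$.
\end{lemma}

\begin{proof}
For $j<j_1$ we have $V_j\lesssim J^{r/2}\sigma_j^r(1\wedge y_j)^{\bar p}$, and $\bar p\ge\vartheta r$. So the second claim follows from the first, \eqref{eq:dense} and \eqref{eq:easy}.

For the first claim we may assume $j_1<\infty$, so that $\bar p=p$. By the definition of $j_1$, every $j\ge j_1$ satisfies
\[
b_j\asymp b_{j,\delta}:=(J2^{j\delta}/n_\delta)^{1/2}
\]
for some $\delta$ with $p\le\delta r/(2s+\delta)$, and with $\delta=2$ if $\alpha\le1$. We sum separately over the levels that belong to each $\delta$, and use $J\lesssim\log n_\delta$.

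If $p=\delta r/(2s+\delta)$, take $\kappa=p$. By \eqref{eq:approx} and H\"older's inequality, the sum is
\[
\lesssim(J/n_\delta)^{(r-p)/2}\sum_{j<2J}\big(2^{js}\|f-P_jf\|_p\big)^p\lesssim(J/n_\delta)^{(r-p)/2}J^{(1-p/q)_+}\lesssim\rate_\delta .
\]
If $p<\delta r/(2s+\delta)$, then \eqref{eq:approx} gives
\[
V_j\lesssim2^{-j}\,b_{j,\delta}^{r-\kappa}\,2^{-j(s-1/p)\kappa}\qquad\text{for }\kappa\in\{p,\rho\}.
\]
This bound increases geometrically in $j$ for $\kappa=p$. By \eqref{eq:rho}, it decreases geometrically for $\kappa=\rho$. The two bounds agree at the real number $j$ with $b_{j,\delta}=2^{-j(s-1/p)}$. The sum is at most a constant times their common value, which is
\[
(J/n_\delta)^{r(s-1/p+1/r)/(2(s-1/p)+\delta)}\lesssim\rate_\delta.\qedhere
\]
\end{proof}

The next inequality is a variant of Temlyakov's property, see \cite{KP}. If $0\le u_I\le b_I$ for all $I$, then
\begin{equation}\label{eq:tem}
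\Big\|\sum_Iu_I\1_I\Big\|_r^r\lesssim\sum_I|I|\,u_I^\rho\, b_I^{r-\rho}.
\end{equation}
To prove it, fix a point and let $u_j$ be the coefficient of the interval of level $j$ containing it. Put $A^r=\sum_ju_j^\rho b_j^{r-\rho}$, and assume $A>0$. Then $u_j\le A\min\{b_j/A,(A/b_j)^{(r-\rho)/\rho}\}$. Since $b_j$ grows geometrically, $\sum_ju_j\lesssim A$. Integration gives \eqref{eq:tem}.

For a family $\Cc$ of intervals, put $\mathsf m(\Cc)=\sum_{I\in\Cc}|I|b_I^r$. By \eqref{eq:coef},
\begin{equation}\label{eq:large}
\mathsf m(\{I\in\Ic_j\text{ large}\})\le\sum_{I\in\Ic_j}|I|(|\beta_I|\wedge b_j)^\rho b_j^{r-\rho}\lesssim V_j .
\end{equation}
Jensen's inequality gives $\sum_{I\in\Ic_j}|I|\Delta_I^\kappa\lesssim\|f-P_{j+\ell}f\|_\kappa^\kappa$ for $\kappa\ge1$. Moreover $b_j\le2^{-\ell/2}b_{j+\ell}$. Hence
\[
\mathsf m(\{I\in\Ic_j\text{ rough}\})\lesssim2^{-\ell(r-\rho)/2}V_{j+\ell}.
\]
By \eqref{eq:growth}, the interval that contains $I'$ and is $h$ levels coarser has $\mathsf m$-weight at most $2^{-gh}|I'|b_{I'}^r$. Together with Lemma~\ref{lem:V}, this gives, for some $c>0$,
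\begin{equation}\label{eq:exc}
\mathsf m(\{I\text{ exceptional}\})\lesssim\mathsf m(\{I\text{ rough}\})+2^{-g\ell}\,\mathsf m(\{I\text{ large}\})\lesssim2^{-c\ell}J^{r/2}\rate^* .
\end{equation}
In the same way, for $h\ge1$,
\begin{equation}\label{eq:height}
\mathsf m(\{I\text{ of level at least }j_1:H_I=h\})\lesssim2^{-gh}\sum_{j_1\le j<J}V_j\lesssim2^{-gh}\rate^* .
\end{equation}

\subsection{Conclusion}
By Lemma~\ref{lem:dec}, it suffices to show that $\|\sum_I\epsilon_I\1_I\|_r^r\lesssim\rate^*$ on $\Omega$.

By \eqref{eq:crude}, \eqref{eq:tem} and \eqref{eq:exc}, the exceptional intervals contribute $\lesssim J^r2^{-c\ell}\rate^*\lesssim\rate^*$.

Let $I$ be any other interval, of level $j>\jhat$. Up to a term $e^{-2J}b_j$, whose sum over $j<J$ is $\lesssim\sigma_0$, we have both
\begin{equation}\label{eq:both}
\epsilon_I\lesssim(j-\jhat)^4(|\beta_I|\wedge\sigma_j)\qquad\text{and}\qquad\epsilon_I\lesssim|\beta_I|\wedge b_I+H_Ib_I .
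\end{equation}
For $j\le\jhat+\ell$, this follows from the definition of $\epsilon_I$ and from $\ell^{3/2}\lesssim\sqrt J$. For $j>\jhat+\ell$, it follows from Lemma~\ref{lem:screen}, since $1+H_I\le\ell$ and $b_j\lesssim\ell^2\sigma_j$.

For the levels $j<j_1$ we use the first bound in \eqref{eq:both}. By Lemma~\ref{lem:level} and \eqref{eq:easy}, they contribute $\lesssim\rate^*$. For the levels $j\ge j_1$ we use the second bound. By \eqref{eq:tem}, \eqref{eq:large} and Lemma~\ref{lem:V},
\[
\Big\|\sum_{j_1\le j<J}\sum_{I\in\Ic_j}(|\beta_I|\wedge b_I)\1_I\Big\|_r^r\lesssim\rate^* .
\]
Finally, we group the intervals according to the value of $H_I$. By \eqref{eq:tem} and \eqref{eq:height},
\[
\Big\|\sum_{j_1\le j<J}\sum_{I\in\Ic_j}H_Ib_I\1_I\Big\|_r\lesssim\sum_{h\ge1}h\,(2^{-gh}\rate^*)^{1/r}\lesssim(\rate^*)^{1/r}.
\]
This completes the proof. \qed

\begin{thebibliography}{AAAK17}

\bibitem[ACST21]{ACST} J. Acharya, C. L. Canonne, A. V. Singh and H. Tyagi. Optimal rates for nonparametric density estimation under communication constraints. arXiv:2107.10078 (2021).

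\bibitem[AAAK17]{AAAK} A. Agarwal, S. Agarwal, S. Assadi and S. Khanna. Learning with limited rounds of adaptivity: coin tossing, multi-armed bandits, and ranking from pairwise comparisons. \emph{Conference on Learning Theory} (2017).

\bibitem[Alp93]{Alp} B. K. Alpert. A class of bases in $L^2$ for the sparse representation of integral operators. \emph{SIAM J. Math. Anal.} 24 (1993).

\bibitem[AZ24]{AZ} S. Asoodeh and H. Zhang. Contraction of locally differentially private mechanisms. \emph{IEEE J. Sel. Areas Inf. Theory} 5 (2024).

\bibitem[BB20]{BB} T. Berrett and C. Butucea. Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms. \emph{Advances in Neural Information Processing Systems} 33 (2020).

\bibitem[BDKS20]{BDKS} C. Butucea, A. Dubois, M. Kroll and A. Saumard. Local differential privacy: Elbow effect in optimal density estimation and adaptation over Besov ellipsoids. \emph{Bernoulli} 26 (2020). arXiv:1903.01927.

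\bibitem[BRS23]{BRS} C. Butucea, A. Rohde and L. Steinberger. Interactive versus noninteractive locally differentially private estimation: two elbows for the quadratic functional. \emph{Ann. Statist.} 51 (2023).

\bibitem[CCV25]{CCV} T. T. Cai, A. Chakraborty and L. Vuursteen. The cost of adaptation under differential privacy: optimal adaptive federated density estimation. arXiv:2512.14337 (2025).

\bibitem[DL93]{DL} R. A. DeVore and G. G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem[DJKP96]{DJKP} D. L. Donoho, I. M. Johnstone, G. Kerkyacharian and D. Picard. Density estimation by wavelet thresholding. \emph{Ann. Statist.} 24 (1996).

\bibitem[DJW18]{DJW} J. C. Duchi, M. I. Jordan and M. J. Wainwright. Minimax optimal procedures for locally private estimation. \emph{J. Amer. Statist. Assoc.} 113 (2018).

\bibitem[GRS12]{GRS} A. Ghosh, T. Roughgarden and M. Sundararajan. Universally utility-maximizing privacy mechanisms. \emph{SIAM J. Comput.} 41 (2012).

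\bibitem[HCN11]{HCN} J. Haupt, R. M. Castro and R. Nowak. Distilled sensing: adaptive sampling for sparse detection and estimation. \emph{IEEE Trans. Inform. Theory} 57 (2011).

\bibitem[Jin08]{Jin} J. Jin. Proportion of non-zero normal means: universal oracle equivalences and uniformly consistent estimators. \emph{J. R. Stat. Soc. Ser. B} 70 (2008).

\bibitem[KP00]{KP} G. Kerkyacharian and D. Picard. Thresholding algorithms, maxisets and well-concentrated bases. \emph{Test} 9 (2000).

\bibitem[KR26]{KR} A. Khan and T. Randrianarisoa. Adaptive confidence sets for nonparametric density estimation under local differential privacy. arXiv:2610.15982 (2026).

\bibitem[LNS99]{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113 (1999).

\bibitem[LCH26]{LCH} Y. Liu, X. Chang and Q. Hu. Sharp critical rates for locally private distribution estimation. arXiv:2611.01289 (2026).

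\bibitem[Tsy09]{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[WBLJ17]{WBLJ} T. Wang, J. Blocki, N. Li and S. Jha. Locally differentially private protocols for frequency estimation. \emph{USENIX Security Symposium} (2017).

\bibitem[YB18]{YB} M. Ye and A. Barg. Optimal schemes for discrete distribution estimation under locally differential privacy. \emph{IEEE Trans. Inform. Theory} 64 (2018).

\end{thebibliography}

\end{document}
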